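\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dB}{\deg_{\mathrm{B}}}
\newcommand{\dw}{\deg_{\mathrm{w}}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Separable Elements and Isoperimetry in the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $d$ we find the least size of a set of permutations inducing a subgraph of average degree at least $d$, both in the Bruhat graph (the transposition graph) and in the Hasse diagram of the weak order (the permutohedron). In each case the minimum is attained by a lower interval below a separable permutation. For the Bruhat graph this proves Ben Efraim's edge-isoperimetric conjecture for all sets of size $k\cdot m!$ with $k\leq m$, in every symmetric group, and it gives the least size of a Bruhat interval of each length. For the weak order we also determine asymptotically the least edge expansion of a set of size at most $t$, whenever $t=o(n!)$.
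\end{abstract}
\maketitle

\section{Introduction and Preliminaries} \label{sec:intro}

The \emph{separable} permutations are those that can be assembled from single points by direct and skew sums. Wei \cite{Wei} found a product formula for their weak order intervals, and Gaetz and Gao \cite{GG1} extended both the class and the formula to all finite Weyl groups. These elements have since proved to be extremal objects: they are the equality cases of Sidorenko's inequality and of its Weyl group analog \cite{GG2,GG3}. A further extremal question, whether their intervals obey an analog of Sperner's theorem, is raised in \cite{GG1}.

This paper concerns a different classical extremal property of the Boolean lattice, the edge-isoperimetric inequality \cite{Harper}. It implies that a subgraph of a cube with average degree $d$ has at least $2^d$ vertices. Two graphs on the symmetric group $\S_n$ play the role of the cube.

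The first is the \emph{Bruhat graph}, generated by all transpositions. Ben Efraim \cite{BenEfraim} conjectured in 2009 that initial segments of the lexicographic order have the least edge boundary among sets of their size. For sets of size $k(n-1)!$ this follows from the spectral gap computed by Diaconis and Shahshahani \cite{DS}. Ellis, Filmus, and Friedgut \cite{EFF} proved it for sets of size $(n-s)!$ when $n$ is sufficiently large in terms of $s$, using a stability theorem for Boolean functions of low degree. Atzmon, Ellis, and Kogan \cite{AEK} obtained bounds for conjugation-invariant sets.

The second is the Hasse diagram of the weak order, which is the graph of the \emph{permutohedron}. Collares, Doolittle, and Erde \cite{CDE} studied its edge-isoperimetric problem and showed that it obeys the inequality of the cube. That bound is sharp for average degrees up to $n/2$. Marc \cite{Marc} considers the problem for general hyperplane arrangements.

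We solve both problems exactly at every integer value of the average degree, and in both cases an interval below a separable permutation is extremal. Theorem~\ref{thm:bruhat} proves Ben Efraim's conjecture for every size $k\cdot m!$ with $k\leq m$, with no condition relating $m$ to $n$. It also yields the sharp lower bound on the size of a Bruhat interval of given length (Corollary~\ref{cor:intervals}). Theorem~\ref{thm:weak} compares an arbitrary subset of the permutohedron with a random face. It shows that the smallest faces of each dimension are optimal, and it leads to the asymptotic solution of the problem at every vanishing density (Theorem~\ref{thm:asymptotic}). We do not prove Ben Efraim's conjecture for the remaining sizes, we work only in type $A$, and we do not address the Sperner question of \cite{GG1}.

The rest of Section~\ref{sec:intro} fixes notation. Section~\ref{sec:examples} describes the extremal sets. Section~\ref{sec:bruhat} states the theorem on the Bruhat graph and derives its consequences, and Section~\ref{sec:proof-bruhat} proves it. Section~\ref{sec:weak} states the results on the weak order, which are proved in Section~\ref{sec:proof-weak}.

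\subsection{The two graphs}
We write $u\in\S_n$ as the word $u(1)\cdots u(n)$, and let $s_i$ be the transposition $(i\ i+1)$. Two permutations are adjacent in the \emph{Bruhat graph} if they differ by exchanging two letters. They are adjacent in the \emph{weak graph} if they differ by exchanging two neighboring letters, that is, if they have the form $u$ and $us_i$. These graphs are regular, of degrees $\binom n2$ and $n-1$.

For nonempty $X\subseteq\S_n$, let $\dB(X)$ and $\dw(X)$ be the average degrees of the subgraphs induced by $X$. The \emph{edge boundary} $\partial X$ is the set of edges with exactly one end in $X$. In the two graphs we have, respectively,
\begin{equation}\label{eq:boundary}
|\partial X|=\left(\tbinom n2-\dB(X)\right)|X|\qquad\text{and}\qquad|\partial X|=\big(n-1-\dw(X)\big)|X|.
\end{equation}
For sets of a given size, minimizing the boundary is therefore the same as maximizing the average degree.

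\subsection{The weak and Bruhat orders}
We refer to \cite{BB} for this material. The length $\ell(w)$ is the number of inversions of $w$, and $[u,v]_B$ denotes an interval in Bruhat order. We use the right weak order, whose Hasse diagram is the weak graph. Inversion identifies it with the left weak order used in \cite{GG1}, and preserves separability. The weak order ideal $\Lambda_w$ generated by $w$ consists of the permutations $u$ with the following property: whenever $a<b$ and $a$ precedes $b$ in $w$, also $a$ precedes $b$ in $u$.

For $J\subseteq\{s_1,\ldots,s_{n-1}\}$, the \emph{parabolic subgroup} $W_J$ generated by $J$ has \emph{rank} $|J|$ and longest element $w_0(J)$. The indices $i$ with $s_i\notin J$ cut $\{1,\ldots,n\}$ into $r=n-|J|$ blocks. If the blocks have sizes $n_1,\ldots,n_r$, then $|W_J|=n_1!\cdots n_r!$. The cosets $uW_J$ are the vertex sets of the faces of the permutohedron.

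\subsection{Entropy}
The entropy of a finite random variable $Z$ is
\[
H(Z)=\sum_z\Pr(Z=z)\log\frac1{\Pr(Z=z)}.
\]
If $u$ is uniformly distributed on $X\subseteq\S_n$, then the chain rule gives
\begin{equation}\label{eq:chain}
\log|X|=\sum_{j=1}^nH\big(u(j)\mid u(1),\ldots,u(j-1)\big).
\end{equation}
See \cite[Chapter 4]{BLM} for this identity and for its standard use in proving the isoperimetric inequality of the cube.

\section{Two Families of Separable Elements} \label{sec:examples}

For $1\leq k\leq m<n$, let $w_{m,k}\in\S_n$ be the permutation that begins with $k$, continues with the other letters of $\{1,\ldots,m+1\}$ in decreasing order, and ends with $m+2,\ldots,n$ in increasing order. For example, $w_{4,3}=35421$ in $\S_5$.

\begin{proposition}\label{prop:wmk}
The permutation $w_{m,k}$ is separable and has length $\binom m2+k-1$. The interval $[\id,w_{m,k}]_B$ has $k\cdot m!$ elements and induces a regular subgraph of the Bruhat graph of degree $\binom m2+k-1$. This subgraph is isomorphic to the one induced by the first $k\cdot m!$ elements of $\S_n$ in lexicographic order.
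\end{proposition}
\begin{proof}
Let $\delta_j$ be the decreasing permutation of $j$ letters, and let $\oplus$ and $\ominus$ denote direct and skew sum. Up to a direct sum with an identity permutation, $w_{m,k}$ is $(1\oplus\delta_{m+1-k})\ominus\delta_{k-1}$. This shows that it is separable and gives its length.

Since $w_{m,k}$ is the longest element of $\S_{m+1}$ with first letter $k$, we have
\[
[\id,w_{m,k}]_B=\{u\in\S_{m+1}:u(1)\leq k\}.
\]
An exchange keeps $u$ in this set exactly when it involves two of the positions $2,\ldots,m+1$, or exchanges $u(1)$ with one of the $k-1$ other letters that are at most $k$. The lexicographic segment is the same set, formed on the last $m+1$ positions and letters.
\end{proof}

Every integer $0\leq d<\binom n2$ is equal to $\binom m2+k-1$ for a unique pair $1\leq k\leq m<n$. Proposition~\ref{prop:wmk} therefore provides one candidate for each degree. In the weak graph the candidates are parabolic subgroups.

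\begin{proposition}\label{prop:faces}
The element $w_0(J)$ is separable, and $\Lambda_{w_0(J)}=W_J$ induces a regular subgraph of the weak graph of degree $|J|$. The least order $p_n(d)$ of a parabolic subgroup of rank $d$ is attained when the sizes of the $n-d$ blocks differ by at most one. It is strictly increasing in $d$.
\end{proposition}
\begin{proof}
The element $w_0(J)$ is a direct sum of decreasing permutations, and for $u\in W_J$ we have $us_i\in W_J$ exactly when $s_i\in J$. If $a\geq b+2$, then $(a-1)!\,(b+1)!<a!\,b!$, which gives the second claim. Finally, a parabolic subgroup of rank $d+1$ properly contains one of rank $d$.
\end{proof}

We extend $p_n$ to the real interval $[0,n-1]$ by making $\log p_n$ affine between consecutive integers.

\section{The Bruhat graph} \label{sec:bruhat}

Our first main theorem is a family of inequalities in which $n$ does not appear.

\begin{theorem}\label{thm:bruhat}
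For all positive integers $m,n$ and every nonempty $X\subseteq\S_n$,
\[
\dB(X)\leq\binom m2-1+\frac{|X|}{m!}.
\]
\end{theorem}

For $m=n-1$ this is the bound that follows from the spectral gap \cite{DS}. The theorem says that the spectral bound for $\S_{m+1}$ remains true in every larger symmetric group. Together with Proposition~\ref{prop:wmk} and \eqref{eq:boundary}, it immediately gives the following.

\begin{corollary}\label{cor:ben-efraim}
Let $1\leq k\leq m<n$ and $d=\binom m2+k-1$.
\begin{enumerate}
\item The least size of a set $X\subseteq\S_n$ with $\dB(X)\geq d$ is $k\cdot m!$, and it is attained by $[\id,w_{m,k}]_B$.
\item Among all subsets of $\S_n$ of size $k\cdot m!$, the initial segment of the lexicographic order has the least edge boundary in the Bruhat graph.
\item If $k\cdot m!\leq t<(k+1)\cdot m!$, then the maximum of $\dB(X)$ over nonempty sets of size at most $t$ lies in $[d,d+1)$.
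\end{enumerate}
\end{corollary}

Part (2) is Ben Efraim's conjecture for these sizes. Part (1) has consequences for Bruhat order and for the flag variety, where large degrees arise naturally.

\begin{corollary}\label{cor:intervals}
Let $1\leq k\leq m<n$ and $d=\binom m2+k-1$.
\begin{enumerate}
\item Every Bruhat interval $[u,v]_B$ in $\S_n$ with $\ell(v)-\ell(u)=d$ has at least $k\cdot m!$ elements.
\item Let $Y$ be an irreducible closed subvariety of dimension $d$ in the variety of complete flags in $\mathbb{C}^n$. If $Y$ is stable under the diagonal torus $T$, then it contains at least $k\cdot m!$ points fixed by $T$.
\end{enumerate}
The bounds are attained by $[\id,w_{m,k}]_B$ and by the Schubert variety of $w_{m,k}$.
\end{corollary}
\begin{proof}
Deodhar's inequality, proved for arbitrary intervals by Dyer \cite{Dyer}, says that every element of $[u,v]_B$ has at least $\ell(v)-\ell(u)$ neighbors in $[u,v]_B$ in the Bruhat graph. So (1) follows from Corollary~\ref{cor:ben-efraim}.

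The $T$-fixed flags are indexed by $\S_n$, and $Y$ contains at least one of them by the Borel fixed point theorem. The irreducible $T$-stable curves of the flag variety correspond to the edges of the Bruhat graph, each curve containing the two ends of its edge. By a lemma of Carrell and Peterson \cite{Carrell}, every fixed point of $Y$ lies on at least $\dim Y$ such curves contained in $Y$. Hence the set of fixed points of $Y$ has average degree at least $d$, and (2) follows in the same way.

The last claim is contained in Proposition~\ref{prop:wmk}.
\end{proof}

\begin{example}
In large symmetric groups, the smallest Bruhat intervals of lengths $0,1,\ldots,10$ have
\[
1,\ 2,\ 4,\ 6,\ 12,\ 18,\ 24,\ 48,\ 72,\ 96,\ 120
\]
elements.
\end{example}

\begin{question}
In the Bruhat graph of an arbitrary finite Weyl group, is the least size of a set of average degree at least $d$ attained by a Bruhat interval, for every integer $d$?
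\end{question}

\section{Proof of Theorem \ref{thm:bruhat}} \label{sec:proof-bruhat}

We split a set according to the letter in one position, as in the classical proofs for products of complete graphs \cite{Harper,Lindsey}. We also average over the choice of position, a device familiar from the study of random transpositions \cite{LeeYau}. The first step shows that a smallest counterexample is evenly spread in every position. The second shows that an evenly spread set has too few edges.

The proof is by induction on $m$. For $m=1$ the theorem says that $\dB(X)\leq|X|-1$, which holds in any simple graph. Fix $m\geq2$ and assume the theorem for $m-1$, in all symmetric groups.

For a subset $Y$ of any symmetric group, let $E(Y)$ be the number of edges of the Bruhat graph with both ends in $Y$, and put
\[
\vol(Y)=\frac{|Y|}{m!},\qquad\varepsilon(Y)=\frac{2E(Y)}{m!},\qquad g(y)=\left(\tbinom m2-1\right)y+y^2.
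\]
We must show that $\varepsilon(Y)\leq g(\vol(Y))$ for all $Y$. This is trivial when $Y$ is empty. Note that
\begin{equation}\label{eq:g}
g(y+z)=g(y)+g(z)+2yz.
\end{equation}
Since $\binom{m-1}2-1=\frac{m(m-3)}2$, the induction hypothesis says that every set $Y$ with $\vol(Y)=y$ satisfies
\begin{equation}\label{eq:induction}
\varepsilon(Y)\leq\frac{m(m-3)}2\,y+my^2=g(y)-(m-1)\,y(1-y).
\end{equation}

Suppose that the theorem fails for $m$. Among all counterexamples in all symmetric groups, choose $X\subseteq\S_n$ of least size, and put $x=\vol(X)$. Thus $\varepsilon(X)>g(x)$, and \eqref{eq:induction} forces $x>1$.

If all elements of $X$ have the same letter in some position, we may delete that position and relabel the other letters. This gives a subset of $\S_{n-1}$ inducing an isomorphic graph. We may therefore assume that at least two different letters occur in every position. Since $|X|>m!$, we have $n\geq m+1$.

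The \emph{fibers} of $X$ at position $i$ are the nonempty sets of the form $\{u\in X:u(i)=v\}$.

\begin{lemma}\label{lem:spread}
Let $y_1,\ldots,y_r$ be the volumes of the fibers of $X$ at any one position. Then
\[
m\sum_{a=1}^ry_a^2<x\cdot\min(x,m).
\]
\end{lemma}
\begin{proof}
Call the position $i$. Number the fibers $X_1,\ldots,X_r$ so that $y_1\geq\cdots\geq y_r$. Put $Z_a=X_{a+1}\cup\cdots\cup X_r$ and $z_a=\vol(Z_a)$, so that $Z_0=X$ and $Z_r=\emptyset$. Each element of $Z_a$ has at most one neighbor in $X_a$, because only one exchange brings a prescribed letter into position $i$. Hence
\begin{equation}\label{eq:peel}
\varepsilon(Z_{a-1})\leq\varepsilon(X_a)+\varepsilon(Z_a)+2z_a\qquad(1\leq a\leq r).
\end{equation}

Since $r\geq2$, both $X_1$ and $Z_1$ are smaller than $X$, so neither is a counterexample. By \eqref{eq:peel} and \eqref{eq:g},
\[
g(x)<\varepsilon(X)\leq g(y_1)+g(z_1)+2z_1=g(x)+2z_1(1-y_1).
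\]
Therefore $y_1<1$, and so $0<y_a<1$ for all $a$. This gives $\sum_ay_a^2<x$, which is one of the two required bounds.

Now fix $1\leq j\leq r$ and add the inequalities \eqref{eq:peel} for $a=1,\ldots,j$. Bound each $\varepsilon(X_a)$ by \eqref{eq:induction}, and bound $\varepsilon(Z_j)$ by $g(z_j)$ using the minimality of $X$. We obtain
\[
g(x)<g(z_j)+\sum_{a=1}^j\Big(g(y_a)-(m-1)y_a(1-y_a)+2z_a\Big).
\]
Repeated use of \eqref{eq:g} gives $g(x)=g(z_j)+\sum_{a=1}^j\big(g(y_a)+2y_az_a\big)$. Subtracting, we find that
\[
T_j:=\sum_{a=1}^j(1-y_a)\big(2z_a-(m-1)y_a\big)>0\qquad(1\leq j\leq r).
\]

The weights $c_a=y_a/(1-y_a)$ satisfy $c_1\geq\cdots\geq c_r>0$. Summation by parts therefore gives
\[
\sum_{a=1}^ry_a\big(2z_a-(m-1)y_a\big)=c_rT_r+\sum_{j=1}^{r-1}(c_j-c_{j+1})T_j>0.
\]
Since $\sum_a2y_az_a=x^2-\sum_ay_a^2$, the left side equals $x^2-m\sum_ay_a^2$. This is the other required bound.
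\end{proof}

\begin{lemma}\label{lem:half}
If $n=m+1$, then $x\leq(m+1)/2$.
\end{lemma}
\begin{proof}
For $Y\subseteq\S_{m+1}$ we have $|\partial Y|=\binom{m+1}2|Y|-2E(Y)$. So the inequality $\varepsilon(Y)\leq g(\vol(Y))$ is equivalent to
\[
|\partial Y|\geq\frac{|Y|\,\big((m+1)!-|Y|\big)}{m!}.
\]
Both sides are unchanged when $Y$ is replaced by its complement. Thus the complement of $X$ is also a counterexample, and minimality gives $|X|\leq(m+1)!/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bruhat}]
An edge of the Bruhat graph changes exactly two positions. Each edge inside $X$ therefore lies in a fiber at exactly $n-2$ positions. Using \eqref{eq:induction} for each fiber and then Lemma~\ref{lem:spread} for each position, we get
\[
(n-2)\,\varepsilon(X)=\sum_{i=1}^n\ \sum_{Y\text{ a fiber at }i}\varepsilon(Y)<nx\left(\frac{m(m-3)}2+\min(x,m)\right).
\]
Since $\dB(X)=\varepsilon(X)/x$ and $n\geq3$, this says that
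\begin{equation}\label{eq:average}
\dB(X)<\frac n{n-2}\left(\frac{m(m-3)}2+\min(x,m)\right).
\end{equation}
The expression in parentheses is positive, because $x>1$ and $m\geq2$.

\noindent\textbf{Case 1:} $n\geq m+2$. Then $\frac n{n-2}\leq\frac{m+2}m$, and $\frac{m+2}m\min(x,m)\leq x+2$. So \eqref{eq:average} gives
\[
\dB(X)<\frac{(m+2)(m-3)}2+x+2=\binom m2-1+x.
\]

\noindent\textbf{Case 2:} $n=m+1$. By Lemma~\ref{lem:half} we have $\frac{m+1}{m-1}\,x\leq x+\frac{m+1}{m-1}$. So \eqref{eq:average} gives
\[
\dB(X)<x+\frac{m+1}{m-1}\left(\frac{m(m-3)}2+1\right)=x+\frac{(m+1)(m-2)}2=\binom m2-1+x.
\]

In both cases $X$ satisfies the theorem. This contradiction completes the induction.
\end{proof}

\section{The weak order} \label{sec:weak}

In this section and the next, boundaries are taken in the weak graph. Here we can keep track of each simple transposition separately. For nonempty $X\subseteq\S_n$ and $1\leq i\leq n-1$, put
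\[
\beta_i(X)=\frac{|\{u\in X:us_i\notin X\}|}{|X|}.
\]
The \emph{expansion} of $X$ is
\[
h(X)=\frac{|\partial X|}{|X|}=\sum_{i=1}^{n-1}\beta_i(X)=n-1-\dw(X).
\]
We associate to $X$ a random parabolic subgroup having the same numbers $\beta_i$ on average. The construction is the systematic sampling of Madow \cite{Madow}.

\begin{definition}\label{def:cuts}
Put $B_i=\beta_1(X)+\cdots+\beta_i(X)$, with $B_0=0$. For $\theta\in[0,1)$, call $i\in\{1,\ldots,n-1\}$ a \emph{cut} if the interval $[B_{i-1},B_i)$ meets $\theta+\Z$. Let $J_X(\theta)$ be the set of $s_i$ such that $i$ is not a cut.
\end{definition}

If $\theta$ is uniformly distributed, then $i$ is a cut with probability $\beta_i(X)$. Our second main theorem says that the resulting random face is, on a logarithmic scale, no larger than $X$.

\begin{theorem}\label{thm:weak}
For every nonempty $X\subseteq\S_n$,
\[
\log|X|\geq\int_0^1\log\big|W_{J_X(\theta)}\big|\,d\theta.
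\]
\end{theorem}

Equality holds whenever $X$ is a face, since $J_X(\theta)=J$ for all $\theta$ when $X=uW_J$.

\begin{example}
For the non-separable permutation $2413$ we have
\[
\Lambda_{2413}=\{1234,\ 2134,\ 1243,\ 2143,\ 2413\}
\]
and $(\beta_1,\beta_2,\beta_3)=(\frac15,\frac35,\frac15)$. There is always exactly one cut, and the three possible subgroups have orders $6$, $4$, and $6$. Theorem~\ref{thm:weak} reads $5\geq6^{2/5}\,4^{3/5}\approx4.70$.
\end{example}

\begin{corollary}\label{cor:faces}
Every nonempty $X\subseteq\S_n$ satisfies $|X|\geq p_n(\dw(X))$. In particular, for each integer $0\leq d\leq n-1$:
\begin{enumerate}
\item the least size of a set $X$ with $\dw(X)\geq d$ is $p_n(d)$;
\item a smallest $d$-dimensional face of the permutohedron has the least edge boundary among all sets of its size.
\end{enumerate}
\end{corollary}
\begin{proof}
Each interval $[B_{i-1},B_i)$ contains at most one point of $\theta+\Z$. So the number of cuts is the number of points of $\theta+\Z$ in $[0,h(X))$. It follows that $|J_X(\theta)|$ takes only the values $\lfloor\dw(X)\rfloor$ and $\lceil\dw(X)\rceil$, and has mean $\dw(X)$. Since $\log p_n$ is affine between these integers, Theorem~\ref{thm:weak} gives
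\[
\log|X|\geq\int_0^1\log p_n\big(|J_X(\theta)|\big)\,d\theta=\log p_n(\dw(X)).
\]
The remaining claims follow from Proposition~\ref{prop:faces} and \eqref{eq:boundary}.
\end{proof}

For $d\leq n/2$ we have $p_n(d)=2^d$, and Corollary~\ref{cor:faces} recovers the bound of the cube. For larger $d$ the extremal sets are products of hexagons and segments, then of larger permutohedra, and so on.

Between two consecutive integer degrees, faces no longer suffice. However, other separable elements show that the inequality of Corollary~\ref{cor:faces} is asymptotically sharp there too. For $1\leq t\leq n!$, define $\varphi_n(t)\in[0,n-1]$ by
\[
p_n\big(n-1-\varphi_n(t)\big)=t.
\]
For example, if $t\geq\lfloor n/2\rfloor!\,\lceil n/2\rceil!$, then $\varphi_n(t)=\log(n!/t)\big/\log\binom n{\lfloor n/2\rfloor}$.

\begin{theorem}\label{thm:asymptotic}
Every nonempty $X\subseteq\S_n$ with $|X|\leq t$ has $h(X)\geq\varphi_n(t)$. Conversely, for every $\eta>0$ there is a constant $C$ such that, whenever $1\leq t\leq n!/C$, some separable $w\in\S_n$ satisfies
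\[
|\Lambda_w|\leq t\qquad\text{and}\qquad h(\Lambda_w)\leq(1+\eta)\,\varphi_n(t).
\]
\end{theorem}

\begin{remark}
At constant density our bounds differ by a constant factor. For $t=n!/2$, Theorem~\ref{thm:asymptotic} gives $h(X)>1/n$, while the set of permutations in which $1$ precedes $2$ has expansion $2/n$.
\end{remark}

\section{Proofs of Theorems \ref{thm:weak} and \ref{thm:asymptotic}} \label{sec:proof-weak}

The main point is that a set with small boundary has an unpredictable first letter. If a letter often occupies the first position, then it must often occupy the next several positions as well, and these events are disjoint.

\begin{lemma}\label{lem:first-letter}
Let $u$ be uniformly distributed on a nonempty set $Y\subseteq\S_N$, and let $1\leq b\leq N$ be an integer. Then
\[
H(u(1))\geq\log b-\sum_{i=1}^{b-1}\beta_i(Y)\log\frac bi.
\]
\end{lemma}
\begin{proof}
Fix a letter $v$, and put
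\[
q_i=\Pr\big(u(i)=v\big),\qquad\beta_{i,v}=\Pr\big(u(i)=v\text{ and }us_i\notin Y\big).
\]
We have $q_1+\cdots+q_b\leq1$. The map $u\mapsto us_i$ sends the elements of $Y$ with $u(i)=v$ and $us_i\in Y$ injectively to elements of $Y$ with $v$ in position $i+1$. Hence $q_i-q_{i+1}\leq\beta_{i,v}$.

Let $\mu_i=\min(q_1,\ldots,q_i)$ for $1\leq i\leq b$, let $\mu_{b+1}=0$, and put $d_i=\mu_i-\mu_{i+1}\geq0$. For $i<b$ we have $d_i\leq\max(0,q_i-q_{i+1})\leq\beta_{i,v}$. Moreover,
\[
\sum_{i=1}^bd_i=q_1\qquad\text{and}\qquad\sum_{i=1}^bi\,d_i=\sum_{i=1}^b\mu_i\leq1.
\]
If $q_1>0$, Jensen's inequality for the weights $d_i/q_1$ now gives
\[
q_1\log\frac1{q_1}\geq\sum_{i=1}^bd_i\log i=q_1\log b-\sum_{i=1}^{b-1}d_i\log\frac bi\geq q_1\log b-\sum_{i=1}^{b-1}\beta_{i,v}\log\frac bi.
\]
The inequality between the two ends also holds if $q_1=0$, with the left side read as $0$. Summing it over $v$ proves the lemma, since $\sum_v\beta_{i,v}=\beta_i(Y)$.
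\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Write $\beta_i=\beta_i(X)$. It is convenient to set $\beta_n=1$ and $B_n=B_{n-1}+1$, so that $n$ counts as a cut for every $\theta$. Let $r_j(\theta)$ be the least $i\geq1$ such that $j+i-1$ is a cut. As $j$ runs through a block of size $a$, the numbers $r_j(\theta)$ are $a,a-1,\ldots,1$. Therefore
\[
\big|W_{J_X(\theta)}\big|=\prod_{j=1}^nr_j(\theta).
\]
Let $u$ be uniformly distributed on $X$. By \eqref{eq:chain}, it suffices to show for each $j$ that
\begin{equation}\label{eq:one-term}
H\big(u(j)\mid u(1),\ldots,u(j-1)\big)\geq\int_0^1\log r_j(\theta)\,d\theta.
\end{equation}

Let $b$ be the least positive integer with $\beta_j+\cdots+\beta_{j+b-1}\geq1$. Then $b\leq n-j+1$. The interval $[B_{j-1},B_{j+b-1})$ has length at least one, so $r_j(\theta)\leq b$ for all $\theta$. The interval $[B_{j-1},B_{j+b-2})$ has length less than one, so at most one of $j,\ldots,j+b-2$ is a cut. Thus for $i<b$ we have $r_j(\theta)=i$ exactly when $j+i-1$ is a cut, and this happens with probability $\beta_{j+i-1}$. Consequently
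\begin{equation}\label{eq:integral}
\int_0^1\log r_j(\theta)\,d\theta=\log b-\sum_{i=1}^{b-1}\beta_{j+i-1}\log\frac bi.
\end{equation}

Now condition on the prefix $u(1)\cdots u(j-1)$. After relabeling the letters, the rest of $u$ is uniformly distributed on a subset $Y$ of $\S_{n-j+1}$. For $i\geq1$, multiplication by $s_{j+i-1}$ does not change the prefix, so the mean of $\beta_i(Y)$ over the random prefix is $\beta_{j+i-1}$. Apply Lemma~\ref{lem:first-letter} to each $Y$, always with the same $b$, and take the mean. This bounds the left side of \eqref{eq:one-term} below by the right side of \eqref{eq:integral}, as required.
\end{proof}

It remains to construct the sets in Theorem~\ref{thm:asymptotic}. Let $L(a,r)$ be the logarithm of the largest multinomial coefficient $\binom a{a_1,\ldots,a_r}$, where the $a_i$ are nonnegative integers with sum $a$. There are at most $(a+1)^{r-1}$ such coefficients and their sum is $r^a$. Hence
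\begin{equation}\label{eq:multinomial}
a\log r-(r-1)\log(a+1)\leq L(a,r)\leq a\log r.
\end{equation}
Also, $\log\big(n!/p_n(n-r)\big)=L(n,r)$ for $1\leq r\leq n$.

\begin{lemma}\label{lem:construction}
For $0\leq a\leq n$ and $r\geq1$ there is a separable $w\in\S_n$ with
\[
\log\frac{n!}{|\Lambda_w|}=L(a,r+1)+L(n-a,r)\qquad\text{and}\qquad h(\Lambda_w)\leq r-1+\frac an.
\]
\end{lemma}
\begin{proof}
Divide the \emph{small} letters $1,\ldots,a$ into $r+1$ consecutive groups, and the \emph{large} letters $a+1,\ldots,n$ into $r$ consecutive groups. In each case choose the group sizes as nearly equal as possible, allowing empty groups. Let $w$ list the large letters and then the small letters. Within each kind, it lists the groups in increasing order and each group in decreasing order. Then $w$ is a skew sum of direct sums of decreasing permutations, so it is separable.

The ideal $\Lambda_w$ consists of the words in which the groups of small letters occur in order, and the groups of large letters occur in order. There is no constraint between small and large letters. This gives the formula for $|\Lambda_w|$.

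Exchanging two neighboring letters of $u\in\Lambda_w$ leaves $\Lambda_w$ only if they are of the same kind and lie in different groups. Such a pair occupies one of at most $r$ fixed pairs of consecutive places in the subword of small letters, or one of at most $r-1$ such pairs in the subword of large letters. For uniform $u\in\Lambda_w$, the positions of the small letters form a uniform $a$-subset of $\{1,\ldots,n\}$. Two given consecutive places in their subword are therefore neighbors in $u$ with probability $\binom{n-1}{a-1}/\binom na=a/n$. For the large letters the probability is $(n-a)/n$. Hence
\[
h(\Lambda_w)\leq r\cdot\frac an+(r-1)\cdot\frac{n-a}n=r-1+\frac an.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
The first claim restates Corollary~\ref{cor:faces}. For the second, write $\varphi=\varphi_n(t)=r-1+\xi$, where $r\geq1$ is an integer and $0\leq\xi<1$. If $\xi=0$, a smallest parabolic subgroup with $r$ blocks has size $t$ and expansion $\varphi$. So assume $\xi>0$, in which case $r+1\leq n$. By the definition of $\varphi_n$,
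\begin{equation}\label{eq:K}
K:=\log\frac{n!}t=(1-\xi)\,L(n,r)+\xi\,L(n,r+1).
\end{equation}
Taking $C$ large makes both $K$ and $n$ large.

\noindent\textbf{Case 1:} $r=1$. Here $K=\xi L(n,2)\leq\xi n\log2$. Let $a\leq n$ be least with $L(a,2)\geq K$. By \eqref{eq:multinomial} we have $a\log2\geq K>(a-1)\log2-\log a$, and so $a\log2\leq(1+\eta)K$ when $C$ is large. Lemma~\ref{lem:construction} gives a separable $w$ with $|\Lambda_w|\leq t$ and $h(\Lambda_w)\leq a/n\leq(1+\eta)\xi=(1+\eta)\varphi$.

\noindent\textbf{Case 2:} $r\geq2$, and either $r-1\geq1/\eta$ or $\xi\geq1-\eta$. A smallest parabolic subgroup with $r+1$ blocks has size at most $t$ and expansion $r=\varphi+1-\xi$. Since $\varphi\geq r-1\geq1$, either hypothesis gives $1-\xi\leq\eta\varphi$.

\noindent\textbf{Case 3:} $2\leq r<1+1/\eta$ and $\xi<1-\eta$. Put $a=\lceil(\xi+\eta/2)n\rceil$. For large $n$ we have $a\leq(\xi+\eta)n\leq n$. By \eqref{eq:multinomial} and \eqref{eq:K},
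\begin{align*}
L(a,r+1)+L(n-a,r)-K&\geq(a-\xi n)\log\left(1+\frac1r\right)-2r\log(n+1)\\
&\geq\frac{\eta n}2\log\left(1+\frac1r\right)-2r\log(n+1).
\end{align*}
Since $r$ is bounded in terms of $\eta$, this is positive when $C$ is large. Lemma~\ref{lem:construction} gives a separable $w$ with $|\Lambda_w|\leq t$ and $h(\Lambda_w)\leq\varphi+\eta\leq(1+\eta)\varphi$.

The parabolic subgroups used above have the form $\Lambda_w$ with $w$ separable by Proposition~\ref{prop:faces}, so the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} N. Atzmon, D. Ellis, and D. Kogan. An isoperimetric inequality for conjugation-invariant sets in the symmetric group. arXiv:1409.4542.

\bibitem{BenEfraim} L. Ben Efraim. \emph{Isoperimetric inequalities, Poincar\'e inequalities and concentration inequalities on graphs}. Doctoral thesis, Hebrew University of Jerusalem, 2009.

\bibitem{BB} A. Bj\"orner and F. Brenti. \emph{Combinatorics of Coxeter groups}. Graduate Texts in Mathematics 231, Springer, 2005.

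\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration inequalities}. Oxford University Press, 2013.

\bibitem{Carrell} J. B. Carrell. The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties. \emph{Proc. Sympos. Pure Math.} 56, Part 1 (1994), 53--61.

\bibitem{CDE} M. Collares, J. Doolittle, and J. Erde. The evolution of random subgraphs of the permutahedron. arXiv:2404.17260.

\bibitem{DS} P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.

\bibitem{Dyer} M. J. Dyer. The nil Hecke ring and Deodhar's conjecture on Bruhat intervals. \emph{Invent. Math.} 111 (1993), 571--574.

\bibitem{EFF} D. Ellis, Y. Filmus, and E. Friedgut. Low-degree Boolean functions on $S_n$, with an application to isoperimetry. \emph{Forum Math. Sigma} 5 (2017), e23.

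\bibitem{GG1} C. Gaetz and Y. Gao. Separable elements in Weyl groups. arXiv:1905.09331.

\bibitem{GG2} C. Gaetz and Y. Gao. Separable elements and splittings of Weyl groups. arXiv:1911.11172.

\bibitem{GG3} C. Gaetz and Y. Gao. Separable elements and Bruhat orders. arXiv:2610.22857.

\bibitem{Harper} L. H. Harper. Optimal assignments of numbers to vertices. \emph{J. Soc. Indust. Appl. Math.} 12 (1964), 131--135.

\bibitem{LeeYau} T.-Y. Lee and H.-T. Yau. Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.} 26 (1998), 1855--1873.

\bibitem{Lindsey} J. H. Lindsey II. Assignment of numbers to vertices. \emph{Amer. Math. Monthly} 71 (1964), 508--516.

\bibitem{Madow} W. G. Madow. On the theory of systematic sampling, II. \emph{Ann. Math. Statist.} 20 (1949), 333--354.

\bibitem{Marc} T. Marc. Edge-isoperimetric inequalities in chamber graphs of hyperplane arrangements. arXiv:2604.01061.

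\bibitem{Wei} F. Wei. The weak Bruhat order and separable permutations. arXiv:1009.5740.

\end{thebibliography}
\end{document}
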